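# An explicit formula and a sharp log(e/2) rate gap for hypothesis testing under memoryless quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** İnan, Kayaalp, Sayed and Telatar characterized the best type-II error exponent $\theta^*(R)$ under memoryless quantization at entropy rate $R$ by a non-convex optimization problem. They bounded it by a rate–distortion curve $\theta_U$ and showed that, for continuous log-likelihood ratios, the two curves are within 1.047 bits as $R\to\infty$. We give an explicit formula $\Theta$, built from the Neyman–Pearson curve, such that for every pair of hypotheses with finite divergence and every rate,
$$\theta^*(R)\le\theta_U(R)\le\Theta(R)\le\theta^*(R+\kappa)+\kappa,\qquad \kappa=\log(e/2)\approx0.443\text{ bits}.$$
The rate offset $\kappa$ is optimal, even if the exponent offset is replaced by an arbitrarily large constant. With no exponent offset, the gap between $\theta^*$ and $\theta_U$ is always below 0.886 bits. For quantizers acting on $k$ samples, the largest gap is $(\kappa+o(1))/k$ per sample whenever the log-likelihood ratio has finite variance and differential entropy.

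## 1. Setting and previous results

Logarithms are natural, and rates are in nats unless stated otherwise. Let $P,Q$ be mutually absolutely continuous with $D=D(P\|Q)<\infty$. (If only $P\ll Q$, condition $Q$ on $\{dP/dQ>0\}$. This shifts all the curves by the same constant.) Put
$$L=\log(dP/dQ),\qquad X=e^{-L}.$$
Expectations are under $P$, so $EX=1$, $EL=D$ and $E|L|<\infty$. Differential entropy is denoted by $h$.

A *quantizer* $\varphi$ is a finite-valued measurable function of $L$. If its cells have probabilities $p_j$ under $P$ and $q_j$ under $Q$, write
$$H(\varphi)=-\sum_j p_j\log p_j,\qquad D(\varphi)=\sum_j p_j\log(p_j/q_j).$$

In [1], a sensor quantizes i.i.d. samples one at a time, with average entropy at most $R$ under $P$. Theorem 1 of [1] states that the best type-II exponent $\theta^*(R)$ with vanishing type-I error is the least concave majorant of
$$R\mapsto\sup\{D(\varphi):H(\varphi)\le R\}.$$
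This optimization is not evaluated there. Instead, [1] proves
$$\theta^*(R)\le\theta_U(R):=\sup\{EV-\log Ee^{V-L}: I(L;V)\le R\}.$$

The best previous results I know on the gap between these curves are the following.

* Under density assumptions, [1, Theorems 2 and 4] give $D-\theta_U(R)\sim e^{2(h(L)-R)}/(4\pi e)$ and $D-\theta^*(R)\le(1+o(1))e^{2(h(L)-R)}/8$. This is a gap of at most 1.047 bits in the limit $R\to\infty$.
* The strong functional representation lemma [2], in the sharpened form of Li [3], gives a gap of at most $\log_2(R+4)+0.24$ bits at a rate of $R$ bits. This bound grows with $R$.
* Flamich, Hill, Alajaji and Linder [4] determine the optimal one-shot rate for general distortion measures within 2.45 bits, or 1.45 bits with common randomness. Their benchmark is a different variational quantity, whose general comparison with the rate–distortion function again has a logarithmic term.
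* Ziv's dithering argument [5] gives 0.754 bits for squared error and extends to other difference distortions [6]. I adapt it to the present problem in (11) below. On its own, it gives a bound that tends to 1.443 bits at one end of the range of slopes.

The reverse data-processing inequalities of [9, 10] constrain the alphabet size rather than the entropy, and hold up to multiplicative constants.

## 2. New results

Let $x(p)$, $0<p<1$, be the nondecreasing quantile function of $X$, and put
$$b(p)=\int_0^p x(s)\,ds .$$
This is the Neyman–Pearson curve: the least type-II error of a one-sample test with type-I error $1-p$.

For $\alpha>0$, put $r=\alpha/(1+\alpha)$, and let $w=w_\alpha$ be the **greatest convex minorant of $b^r$** on $[0,1]$. Define
$$\Phi(\alpha)=-(1+\alpha)\int_0^1\log w_\alpha'(p)\,dp,\qquad \Theta(R)=\inf_{\alpha>0}\frac{R+\Phi(\alpha)}{\alpha}.$$
No optimization over quantizers or channels remains. For example, exponential laws with rates $1$ and $c>1$ have $b(p)=p^c$. Then $\Phi(\alpha)=(1+\alpha)(rc-1-\log(rc))$ if $rc\ge1$, and $\Phi(\alpha)=0$ otherwise.

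We compare $\Phi$ with the conjugates of the two curves,
$$A^*(\alpha)=\sup_{R\ge0}[\alpha\theta^*(R)-R],\qquad A_U(\alpha)=\sup_{R\ge0}[\alpha\theta_U(R)-R].$$
Set $\kappa=1-\log2=0.3068\ldots$ and
$$K(\alpha)=\inf_{d>0}\Big\{\alpha\log\big(2\sinh(d/2)\big)-(1+\alpha)\log(rd)\Big\}.$$
Taking $d=2/r$ shows that $K(\alpha)\le(1+\alpha)\kappa$.

**Theorem 1.** For every $P,Q$ as above and every $\alpha>0$,
$$\Phi(\alpha)-K(\alpha)\le A^*(\alpha)\le A_U(\alpha)\le\Phi(\alpha).\tag{1}$$
Consequently, for every $R\ge0$,
$$\theta^*(R)\le\theta_U(R)\le\Theta(R)\le\theta^*(R+\kappa)+\kappa.\tag{2}$$
These bounds are sharp in two senses.

(a) For each $\alpha$, the infimum of $\Phi(\alpha)-A^*(\alpha)$ over all pairs is $0$, and the supremum is $K(\alpha)$.

(b) If $0\le c<\kappa$ and $C<\infty$, then $\theta_U(R)>\theta^*(R+c)+C$ for some $R$ and some pair of unit-variance Gaussians.

Next, consider the largest horizontal distance between the two curves,
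$$\Delta(P,Q)=\inf\{c>0:\theta_U(R)\le\theta^*(R+c)\text{ for all }R\ge0\}.$$
Quantizing $k$ samples at a time is the same problem for $(P^k,Q^k)$, with rates and exponents divided by $k$.

**Theorem 2.**

(a) For every pair, $\Delta(P,Q)\le2\kappa$, which is less than 0.886 bits.

(b) If $L$ has finite variance and finite differential entropy, then $\Delta(P^k,Q^k)\to\kappa$.

Theorems 1 and 2 are the main contribution. The exponents of independent sensors add [1, Section VI], so (2) also applies to networks, sensor by sensor. I do not determine $\sup_{P,Q}\Delta(P,Q)$ exactly: Theorem 2 places it in $[\kappa,2\kappa]$. I also do not claim that the exponent offset in (2) is optimal.

Two complements are proved by more standard methods.

**Proposition 3.** If $h(L)$ is finite, then $D-\theta^*(R)\sim e^{2(h(L)-R)}/24$ as $R\to\infty$.

The high-rate gap bounded by 1.047 bits in [1] is therefore exactly $\frac12\log_2(\pi e/6)\approx0.255$ bits. This is the Gish–Pierce constant known for squared error [7, 8].

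**Proposition 4.** Let each quantizer depend on the earlier messages and on shared randomness $W$ independent of the data. Allow any test based on $W$ and the messages $S^n$. Require $H_P(S^n|W)\le nR$, with $R>0$, and type-I error at most $\epsilon\in(0,1)$. Then the best type-II exponent is $\theta^*(R/(1-\epsilon))$.

## 3. Preliminaries

The characterization in [1] and the duality for bounded, nondecreasing concave functions give
$$A^*(\alpha)=\sup_\varphi[\alpha D(\varphi)-H(\varphi)],\qquad \theta^*(R)=\inf_{\alpha>0}\frac{R+A^*(\alpha)}\alpha\quad(R>0).\tag{3}$$
Also $\theta_U(R)\le(R+A_U(\alpha))/\alpha$ and $A^*\le A_U$. Hence (1), together with $K(\alpha)\le(1+\alpha)\kappa$, implies (2). In the same way,
$$\Delta(P,Q)=\sup_{\alpha>0}[A_U(\alpha)-A^*(\alpha)].\tag{4}$$

**Countably many cells.** In (3) we may allow integer-valued $\varphi$ with $E|\varphi|<\infty$. Comparison with the distribution $2^{-|j|}/3$ gives $H(\varphi)\le\log3+E|\varphi|\log2$. Clipping $\varphi$ to $[-n,n]$ does not increase its entropy, and the clipped divergences converge to $D(\varphi)$.

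**Distortion form.** Put $\rho(y)=e^y-1-y$ and $v_j=\log(p_j/q_j)$. Since $Ee^{v_\varphi-L}=1$,
$$H(\varphi)+\alpha\big(D-D(\varphi)\big)=E\big[-\log p_\varphi+\alpha\rho(v_\varphi-L)\big].\tag{5}$$
For fixed cells, these $p_j$ and $v_j$ minimize the right side over all probability vectors and real numbers. For fixed $p_j$ and $v_j$, the best assignment to cells depends only on $L$. So quantizers of the raw observation, or of a block of observations, do not enlarge the supremum in (3).

We repeatedly use the Donsker–Varadhan inequality $E_\mu\psi\le D(\mu\|\nu)+\log E_\nu e^\psi$.

## 4. Achievability: $A^*\ge\Phi-K$

We quantize $\log w'$ on a shifted uniform grid. The passage to a convex minorant is the one used in Grenander's monotone density estimator [13].

**Properties of $w$.** Since $b$ is convex and $b\le1$, we have $b\le w\le b^r$. Thus $w$ is continuous, with $w(0)=0$ and $w(1)=1$. Let $\zeta=\log w'$, using right derivatives. This function is nondecreasing. It is integrable, because $\zeta\le w'$ and
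$$w'(p)\ge w(p)/p\ge b(p)/p\ge x(p/2)/2.$$

The minorant $w$ is affine on each component of $\{w<b^r\}$. This has two consequences.

First, suppose that $x$ is constant on an open interval. Then $b^r$ is strictly concave there, so $w<b^r$ and $\zeta$ is constant on that interval. Realize $X$ as $x(p)$ with $p$ uniform on $(0,1)$. Then $\zeta$ is almost surely a function of $X$, even when $X$ has atoms.

Second, put $\pi(z)=|\{p:\zeta(p)\le z\}|$ and $B(z)=b(\pi(z))$. The point $\pi(z)$ cannot lie inside an open interval on which $w$ is affine. Hence $B(z)^r=w(\pi(z))$, and
$$\int_{\mathbb R}B(z)^re^{-z}dz=\int_0^1e^{\zeta(p)}\int_{\zeta(p)}^\infty e^{-z}\,dz\,dp=1.\tag{6}$$

**The quantizers.** Fix $d>0$ and put $a=rd$. For $0\le t<a$, let $\varphi_t=\lceil(\zeta-t)/a\rceil$. Its cells are $\{z-a<\zeta\le z\}$ for $z\in t+a\mathbb Z$. Their probabilities under $P$ and $Q$ are
$$u(z)=\pi(z)-\pi(z-a),\qquad v(z)=B(z)-B(z-a).$$
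Since $E|\varphi_t|$ is bounded in $t$ and $D(\varphi_t)\le D$, we may interchange sums and integrals to get
$$\frac1a\int_0^a[H(\varphi_t)-\alpha D(\varphi_t)]\,dt=(1+\alpha)\int\frac{u(z)}a\log\frac{v(z)^r}{u(z)}\,dz .$$
The function $u/a$ is the density of $\zeta$ plus an independent uniform variable on $[0,a]$. Its mean is $\int_0^1\zeta+a/2$. Jensen's inequality therefore gives
$$\int\frac ua\log\frac{v^r}u\,dz\le\int_0^1\zeta+\frac a2+\log\Big(\frac1a\int v^re^{-z}dz\Big).$$

For $g\ge0$, write $\|g\|=(\int g^re^{-z}dz)^{1/r}$. Since $0<r<1$, the reverse Minkowski inequality gives
$$\|B\|\ge\|v\|+\|B(\cdot-a)\|.$$
By (6), $\|B\|=1$ and $\|B(\cdot-a)\|=e^{-d}$. Hence $\int v^re^{-z}dz\le(1-e^{-d})^r$.

It follows that some shift $t$ satisfies
$$H(\varphi_t)-\alpha D(\varphi_t)\le-\Phi(\alpha)+\frac{\alpha d}2+\alpha\log(1-e^{-d})-(1+\alpha)\log(rd).$$
Optimizing over $d$ proves $A^*\ge\Phi-K$. ∎

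## 5. Converse: $A_U\le\Phi$

### Step 1: reduction to log-convex functions

Let $\mathcal G$ be the set of functions $G(\xi)=\int s^\alpha e^{-s\xi}\nu(ds)$ on $(0,\infty)$, where $\nu$ is a probability measure on $(0,\infty)$. Each such $G$ is smooth, log-convex and strictly decreasing, and
$$\int_0^\infty\xi^{\alpha-1}G(\xi)\,d\xi=\Gamma(\alpha).\tag{7}$$
The variable $\log G(X)$ is integrable, since it lies between an affine function of $X$ and $\alpha\log(\alpha/(eX))$.

We claim that
$$A_U(\alpha)\le\alpha\log(e/\alpha)+\sup_{G\in\mathcal G}E\log G(X).\tag{8}$$
Take any $V$ with $I(L;V)<\infty$ and finite objective. Add a constant to $V$ so that $Ee^{V-L}=1$. The objective is unchanged and now equals $EV$. Put $S=\alpha e^V$, and let $G$ correspond to the law of $S$. The Donsker–Varadhan inequality, applied conditionally on $X$, gives
$$\alpha EV-\alpha\log(e/\alpha)=E[\alpha\log S-SX]\le I(L;V)+E\log G(X).$$
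This proves (8).

The function $\log G$ is the supremum of its tangents at rational points. By monotone convergence, it suffices to prove
$$E\log F(X)\le\Phi(\alpha)-\alpha\log(e/\alpha)\tag{9}$$
for every finite maximum
$$F(\xi)=\max_i n_i^{1+\alpha}e^{-s_i\xi},\qquad n_i,s_i>0,$$
that satisfies $\int_0^\infty\xi^{\alpha-1}F(\xi)\,d\xi\le\Gamma(\alpha)$.

### Step 2: an inequality for a polygon

Let $\bar n$ be the least nondecreasing concave majorant, on $[0,\infty)$, of the origin and the points $(s_i,n_i)$. Write its vertices as
$$(0,0)=(\sigma_0,y_0),\ (\sigma_1,y_1),\ \dots,\ (\sigma_J,y_J).$$
Both coordinates increase strictly, and $y_J=\max_i n_i$. Every vertex other than the origin is one of the points $(s_i,n_i)$.

Let $\sigma:[0,y_J]\to[0,\sigma_J]$ be the inverse of $\bar n$. It is increasing, convex and piecewise linear, and $\sigma(n_i)\le s_i$ for all $i$. We claim that
$$\int_0^{y_J}\sigma'(y)^{-\alpha}\,dy\le1.\tag{10}$$

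Put $f_j(\xi)=y_j^{1+\alpha}e^{-\sigma_j\xi}$, so that $f_0=0$. For fixed $\xi$, the sequence $f_j(\xi)$ is unimodal, because $s\mapsto(1+\alpha)\log\bar n(s)-s\xi$ is concave. Therefore
$$F\ge\max_jf_j=\sum_{j=1}^J(f_j-f_{j-1})_+ .$$

Let $c_j$ be the slope of $\sigma$ on $[y_{j-1},y_j]$. By convexity and $\sigma(0)=0$,
$$\eta_j:=c_jy_j-\sigma_j=c_jy_{j-1}-\sigma_{j-1}\ge0.$$
Since $0<e^{-\eta_j\xi}\le1$,
$$\int_0^\infty\xi^{\alpha-1}(f_j-f_{j-1})_+\,d\xi\ge\int_0^\infty\xi^{\alpha-1}e^{-\eta_j\xi}(f_j-f_{j-1})\,d\xi=\Gamma(\alpha)\,c_j^{-\alpha}(y_j-y_{j-1}).$$
Summing over $j$ proves (10).

### Step 3: comparison with the Neyman–Pearson curve

For each $\xi$, let $i(\xi)$ be the least index attaining $F(\xi)$. Suppose $\xi<\xi'$, and write $i=i(\xi)$ and $i'=i(\xi')$. Adding the two maximality inequalities, in logarithmic form, gives $s_i\ge s_{i'}$. Maximality at $\xi$ then gives $n_i\ge n_{i'}$.

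Thus $n(p):=n_{i(x(p))}$ is nonincreasing in $p$. Put $\lambda(y)=|\{p:n(p)>y\}|$ and
$$T=\int_0^1x(p)\,\sigma(n(p))\,dp=\int_0^{y_J}\sigma'(y)\,b(\lambda(y))\,dy .$$
We have $w\le b^r$ and $\alpha(1-r)=r$. Hölder's inequality and (10) give
$$\int_0^1n\,w'\,dp=\int_0^{y_J}w(\lambda(y))\,dy\le\int_0^{y_J}\big(\sigma'\,b(\lambda)\big)^r\big((\sigma')^{-\alpha}\big)^{1-r}dy\le T^r.$$
By Jensen's inequality, $\int_0^1\log n+\int_0^1\log w'\le r\log T$. Using $\sigma(n_i)\le s_i$, we conclude that
$$E\log F(X)\le(1+\alpha)\int_0^1\log n-T\le\Phi(\alpha)+\alpha\log T-T\le\Phi(\alpha)-\alpha\log(e/\alpha).$$
This proves (9), and hence (1) and (2). ∎

## 6. The gap with no exponent offset

Define
$$\ell(d)=\log\frac{\sinh(d/2)}{d/2},\qquad m(\alpha)=\inf_{d>0}[\alpha\ell(d)-\log d],$$
$$\Lambda(\alpha)=\log\int_{\mathbb R} e^{-\alpha\rho(y)}dy=\log\Gamma(\alpha)+\alpha\log(e/\alpha).$$
Then $K(\alpha)=m(\alpha)-(1+\alpha)\log r$. We use the elementary bound $\ell(d)\le d^2/24$ and Stirling's bound
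$$\Lambda(\alpha)\le\tfrac12\log(2\pi/\alpha)+\tfrac1{12\alpha}.$$

Let $N_d$ be uniform on $[-d/2,d/2]$, and let $Y_\alpha$ have density $e^{-\alpha\rho-\Lambda(\alpha)}$. Take both independent of $L$. Then $\log Ee^{N_d}=\ell(d)$. Also $\alpha e^{Y_\alpha}$ is Gamma$(\alpha,1)$, so $Ee^{Y_\alpha}=1$.

The next lemma is a form of the dithering argument of [5, 6] and of the Shannon lower bound.

**Lemma 5.** For all $\alpha,d>0$:

(i) $A^*(\alpha)\ge\alpha D-h(L+N_d)-\alpha\ell(d)+\log d$.

(ii) $A_U(\alpha)\le\alpha D-h(L+N_d)+\alpha\ell(d)+\Lambda(\alpha)$. If $h(L)$ is finite, this also holds for $d=0$, with $N_0=0$ and $\ell(0)=0$.

(iii) $A_U(\alpha)\ge\alpha D-h(L+Y_\alpha)+\Lambda(\alpha)$.

*Proof.* (i) Round $L$ to the nearest point $\hat L_t$ of $t+d\mathbb Z$, with $t$ uniform on $[0,d)$. The entropy, averaged over $t$, is $h(L+N_d)-\log d$. The divergence is at least $E\hat L_t-\log Ee^{\hat L_t-L}$. After averaging over $t$, the error $\hat L_t-L$ has the law of $N_d$. By Jensen's inequality, the average divergence is at least $D-\ell(d)$.

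(ii) Put $X'=Xe^{-N_d-\ell(d)}$, so that $E[X'|X]=X$. For $G\in\mathcal G$, the function $y\mapsto e^{\alpha y}G(e^y)/\Gamma(\alpha)$ is a probability density by (7). Bounding entropy by cross-entropy gives
$$h(L+N_d)=h(\log X')\le\log\Gamma(\alpha)+\alpha\big(D+\ell(d)\big)-E\log G(X').$$
Log-convexity gives $E\log G(X')\ge E\log G(X)$. Now apply (8).

(iii) Take $V=L+Y_\alpha$. Its objective is $D-E\rho(Y_\alpha)$, and
$$I(L;V)=h(L+Y_\alpha)-\Lambda(\alpha)-\alpha E\rho(Y_\alpha).\qquad∎$$

**Proof of Theorem 2(a).** For $\alpha\le1$, (1) gives $A_U-A^*\le(1+\alpha)\kappa\le2\kappa$.

For every $\alpha$, parts (i) and (ii) of Lemma 5 give
$$A_U(\alpha)-A^*(\alpha)\le\Lambda(\alpha)+m(2\alpha).\tag{11}$$
For $\alpha\ge1$, take $d=\sqrt{6/\alpha}$ in the definition of $m(2\alpha)$. The right side is then at most
$$\tfrac12\log(\pi e/3)+\tfrac1{12}<0.607<2\kappa.$$
Now apply (4). ∎

## 7. Sharpness

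### 7.1 Two lemmas

Let $d_\alpha=2/r$ for $\alpha\le1$, and $d_\alpha=\sqrt{12/\alpha}$ for $\alpha>1$.

**Lemma 6.**

(i) $\Lambda(\alpha)+m(\alpha)\le\Lambda(\alpha)+\alpha\ell(d_\alpha)-\log d_\alpha\le\kappa$.

(ii) $\Lambda(\alpha)+m(\alpha)\to\kappa$ as $\alpha\to0$.

(iii) $m(\alpha)=\frac12\log(e\alpha/12)+o(1)$ as $\alpha\to\infty$.

*Proof.* (i) For $\alpha>1$, the middle expression is at most $\frac12\log(\pi e/6)+\frac1{12}<0.27$. For $\alpha\le1$, the inequality $\ell(d)\le d/2-\log d$ bounds it by
$$\log\Gamma(1+\alpha)+\alpha-(1+\alpha)\log(1+\alpha)+(1+\alpha)\kappa.$$
This is convex in $\alpha$, since $(\log\Gamma)''(y)=\sum_{j\ge0}(y+j)^{-2}>1/y$. It equals $\kappa$ at $\alpha=0$ and $3-4\log2<\kappa$ at $\alpha=1$.

(ii) We have $\ell(d)\ge d/2-\log(1+d)\ge d/2-\sqrt d$. With $y=\alpha d$, this gives $\alpha\ell(d)\ge(1-\sqrt\alpha)y/2-\sqrt\alpha/2$. Minimizing over $y$ for $\alpha<1$ yields
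$$m(\alpha)\ge\log\alpha+\kappa+\log(1-\sqrt\alpha)-\sqrt\alpha/2.$$
Also $\Lambda(\alpha)+\log\alpha\to0$. Combine these facts with (i).

(iii) Substitute $d=y/\sqrt\alpha$. The convex functions $\alpha\ell(y/\sqrt\alpha)-\log y$ converge pointwise to $y^2/24-\log y$. The limit has a unique minimum, at $y=\sqrt{12}$, so the minimum values converge. ∎

The next lemma bounds every quantizer when the law of $L$ is close to a locally flat density.

**Lemma 7.** Let $L$ have density $f$, with $h(L)$ finite, and let $0<\epsilon\le1$. Suppose that a density $g$, a Borel set $\Omega$ and a number $\tau>0$ satisfy:

* $D(f\|g)\le\epsilon$, $\int_{\Omega^c}g\le\epsilon$ and $\Pr(|Y_\alpha|>\tau)\le\epsilon$;
* $g(u),g(v)>0$ and $|\log g(u)-\log g(v)|\le\epsilon$ whenever $u\in\Omega$ and $|u-v|\le\tau$.

Then, with an absolute constant $C_0$,
$$A^*(\alpha)\le\alpha D-h(L)-m(\alpha)+C_0\sqrt\epsilon .$$

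*Proof.* Write $m=m(\alpha)$ and $\mu=e^{m+1}$. We first show that, for all $t>0$,
$$\int(\log t-\alpha\rho(y))_+\,dy\le t/\mu.\tag{12}$$
Unless the integrand vanishes identically, it is positive exactly on an interval, say of length $d$ and midpoint $c$. The mean of $\rho$ on that interval is $e^{c+\ell(d)}-1-c\ge\ell(d)$. So the integral is at most
$$d\big(\log t-\alpha\ell(d)\big)\le d\log(te^{-m}/d)\le t/\mu.$$

Now fix a quantizer $\varphi$. Put $\Psi(u)=p_je^{-\alpha\rho(v_j-u)}$ on its $j$th cell, and $\Psi=0$ on cells of probability zero. On $\{g>0\}$, let $\chi=\log^+(\mu\Psi/g)$. By (5) and $E_f\log g\le-h(L)$,
$$\alpha D(\varphi)-H(\varphi)=\alpha D+E_f\log\Psi\le\alpha D-h(L)-m-1+E_f\chi .$$
It remains to show that $E_f\chi\le1+C_0\sqrt\epsilon$.

By Lemma 6(i), $\int\mu\Psi\le\mu e^{\Lambda(\alpha)}\le e^{1+\kappa}<4$. Hence $E_ge^\chi\le5$ and $E_g\chi^2\le10$. For $s=\sqrt\epsilon$, we have $e^{s\chi}\le1+s\chi+s^2e^\chi$. The Donsker–Varadhan inequality applied to $s\chi$ therefore gives
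$$E_f\chi\le E_g\chi+6\sqrt\epsilon .$$

Split $E_g\chi$ into three parts.

* The set $\Omega^c$ contributes at most $\sqrt{10\epsilon}$, by Cauchy–Schwarz.
* Points at distance more than $\tau$ from the $v_j$ of their own cell contribute at most $4\Pr(|Y_\alpha|>\tau)\le4\epsilon$, because $g\chi\le\mu\Psi$.
* On the remaining points of cell $j$, the density $g$ is within a factor $e^\epsilon$ of $g(v_j)$. By (12) with $t=e^\epsilon\mu p_j/g(v_j)$, these points contribute at most $e^{2\epsilon}p_j$.

The total is at most $e^{2\epsilon}+4\epsilon+\sqrt{10\epsilon}=1+O(\sqrt\epsilon)$. ∎

### 7.2 Proof of Theorem 2(b)

Let $L_k$ be a sum of $k$ independent copies of $L$, and let $A_k^*$ and $A_{U,k}$ refer to $(P^k,Q^k)$. Put $\mathsf v=\operatorname{Var}L$, and let $g_k$ be the normal density with mean $kD$ and variance $k\mathsf v$.

Barron's entropic central limit theorem [11] states that the relative entropy of an i.i.d. finite-variance sum from the matching normal law tends to zero, provided it is finite for some $k$. Here it is finite for $k=1$, so
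$$D(L_k\|g_k)=\tfrac12\log(2\pi ek\mathsf v)-h(L_k)\to0.$$
Since the normal law maximizes entropy for a given variance, it follows that
$$h(L_k+Z)\le h(L_k)+o(1),\tag{13}$$
uniformly over independent $Z$ of bounded variance.

*Lower bound.* Fix $\alpha$. Apply Lemma 7 with $g=g_k$, $\Omega=\{|u-kD|\le k^{2/3}\}$ and $\tau=k^{1/6}$. The relevant variation of $\log g_k$ is $O(k^{-1/6})$, so the hypotheses hold with $\epsilon\to0$. Together with Lemma 5(iii) and (13), this gives
$$\liminf_{k\to\infty}\,[A_{U,k}(\alpha)-A_k^*(\alpha)]\ge\Lambda(\alpha)+m(\alpha).\tag{14}$$
By (4) and Lemma 6(ii), $\liminf\Delta(P^k,Q^k)\ge\kappa$.

*Upper bound.* Fix $\delta\in(0,1)$. For $\alpha\le\delta$, (1) bounds $A_{U,k}-A_k^*$ by $(1+\delta)\kappa$.

For $\alpha>\delta$, use Lemma 5(i) with $d=d_\alpha$, Lemma 5(ii) with $d=0$, and Lemma 6(i). They give
$$A_{U,k}(\alpha)-A_k^*(\alpha)\le\kappa+h(L_k+N_{d_\alpha})-h(L_k).$$
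Here $d_\alpha\le2+2/\delta$, so (13) bounds the right side by $\kappa+o(1)$, uniformly in $\alpha>\delta$. Let $k\to\infty$ and then $\delta\to0$. ∎

### 7.3 Proof of Theorem 1(a) and (b)

(a) If $P=Q$, then $b(p)=w(p)=p$ and $\Phi=A^*=0$. This gives the infimum.

For the supremum, let $L$ be uniform on an interval of length $M$, positioned so that $Ee^{-L}=1$. This is the log-likelihood ratio of the pair in which $P$ is the law of $L$ and $dQ=e^{-L}dP$.

Apply Lemma 7 with $g=f$ and $\tau=\sqrt M$, taking for $\Omega$ the points of the interval farther than $\tau$ from its ends. As $M\to\infty$,
$$A^*(\alpha)\le\alpha D-\log M-m(\alpha)+o(1).$$

Here $x(p)=x(0)e^{Mp}$, so $b\le x/M$. Put $n=x^{-r}$. Then $nw\le M^{-r}$, $n'=-rMn$ and $\int_0^1\log n=rD$. Integration by parts gives $\int_0^1 nw'\le M^{-r}(1+rM)$. By Jensen's inequality,
$$\Phi(\alpha)\ge\alpha D+\alpha\log M-(1+\alpha)\log(1+rM).$$
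Hence $\liminf_{M\to\infty}(\Phi-A^*)\ge m(\alpha)-(1+\alpha)\log r=K(\alpha)$.

(b) Suppose that $\theta_U(R)\le\theta^*(R+c)+C$ for all $R$ and all pairs of unit-variance Gaussians. Then $A_U(\alpha)-A^*(\alpha)\le c+\alpha C$ for these pairs.

The pair $N(0,1)$, $N(\sqrt k,1)$ has the same log-likelihood ratio law as $k$ samples of $N(0,1)$, $N(1,1)$. So (14) gives $\Lambda(\alpha)+m(\alpha)\le c+\alpha C$ for every $\alpha$. Letting $\alpha\to0$ gives $c\ge\kappa$. ∎

## 8. Proofs of the complements

**Proof of Proposition 3.** We use the fact that $E|Z_n-L|\to0$ implies $\limsup h(Z_n)\le h(L)$. It follows from the identity
$$h(Z)=\log2+E|Z|-D(Z\|\mathrm{Laplace})$$
and the lower semicontinuity of relative entropy.

Put $J(\alpha)=\alpha D-A^*(\alpha)$. We claim that, as $\alpha\to\infty$,
$$J(\alpha)=h(L)+\tfrac12\log(e\alpha/12)+o(1).\tag{15}$$
The upper bound follows from Lemma 5(i) with $d=\sqrt{12/\alpha}$ and the fact above.

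For the lower bound, let $g$ be the histogram of $f$ on bins of width $\eta$. The same fact gives $D(f\|g)=h(g)-h(L)\to0$ as $\eta\to0$. Given $\epsilon$, fix $\eta$ so that this divergence is at most $\epsilon$. Let $\tau=\epsilon\eta/2$, and let $\Omega$ consist of the points in bins of positive mass that are farther than $\tau$ from the bin edges. Since $Y_\alpha\to0$ in probability, Lemma 7 applies for all large $\alpha$. Lemma 6(iii) now gives (15).

By (3), $D-\theta^*(R)=\sup_\alpha(J(\alpha)-R)/\alpha$. Since $J(\alpha)\le\alpha D$, only $\alpha>R/D$ can give a positive value. For any constant $h'$,
$$\sup_{\alpha>0}\frac{h'+\frac12\log(e\alpha/12)-R}{\alpha}=\frac{e^{2(h'-R)}}{24},$$
with the supremum attained at $\alpha=12e^{2(R-h')}$. Apply this with $h'=h(L)\pm\epsilon$, and let $R\to\infty$ and then $\epsilon\to0$. ∎

**Proof of Proposition 4.** Achievability uses the silence device of Salehkalaibar and Wigger [12]. With shared probability $\epsilon'<\epsilon$, send nothing and decide $Q$. Otherwise, use the scheme of [1] at rate $R/(1-\epsilon')$. Let $\epsilon'\uparrow\epsilon$ and use the continuity of $\theta^*$ on $(0,\infty)$.

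For the converse, let $H_i$ and $D_i$ be the entropy and divergence of the random quantizer used at time $i$. Let $\bar H$ and $\bar D$ be their averages over $i\le n$. The chain rule gives $E\bar H\le R$, and concavity gives $\bar D\le\theta^*(\bar H)$.

Let $X_i$ be the likelihood ratio $dQ/dP$ of the $i$th sample. The log-likelihood ratio of $(W,S^n)$ is $\sum_iZ_i$, where $Z_i=-\log E[X_i|W,S^i]$. The $Z_i$ are uniformly integrable, because $Z_i\le E[-\log X_i|W,S^i]$ and $Ee^{-Z_i}=1$. Thus the $Z_i-D_i$ are uniformly integrable martingale differences, and $n^{-1}\sum_iZ_i-\bar D\to0$ in probability.

Fix $R'>R/(1-\epsilon)$ and $\eta>0$. Consider the event that the test decides $P$ and $\sum_iZ_i\le n(\theta^*(R')+\eta)$. By Markov's inequality for $\bar H$, its $P$-probability is at least $1-\epsilon-R/R'-o(1)$, which stays bounded away from zero. Its $Q$-probability is therefore at least a constant times $e^{-n(\theta^*(R')+\eta)}$. Let $\eta\to0$ and $R'\downarrow R/(1-\epsilon)$. ∎
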